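\documentclass{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{CLA}{Claim}
\newtheorem*{unCLA}{Claim}
\theoremstyle{definition}
\newtheorem{CASE}{Case}

\newcommand{\rb}{\overline{\rho}}

\title{The threshold for $\{t,r-t\}$-factors of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Akbari and Kano conjectured that if $r$ is odd, then every $r$-regular graph has a spanning subgraph in which each vertex has degree $t$ or $r-t$.
For odd $t<r/2$ this was known to be true when $r\le 3t$ and false when $r\ge (t+1)(t+2)$.
We show that it is true when $r\le (t^2+3t)/2$ and false when $r\ge (t^2+7t+4)/2$.
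This determines the threshold asymptotically: it lies at $r=t^2/2+O(t)$.
\bigskip

\end{abstract}

\section{Introduction}

Our graphs are finite, and both loops and multiple edges are permitted. A loop contributes $2$ to the degree of its end.
A \emph{$\{t,r-t\}$-factor} of an $r$-regular graph is a spanning subgraph in which every vertex has degree $t$ or $r-t$.

It is helpful to treat the factor and its complement on an equal footing.
A \emph{coloring} makes each edge red or blue, and the \emph{red degree} of a vertex is its degree in the red subgraph.
A $\{t,r-t\}$-factor is then a coloring in which every vertex sees one of the two colors exactly $t$ times.
This property survives when the colors are interchanged, and there is no loss in assuming that $t<r/2$.

For even $r$ the existence of these factors is understood, by work of Petersen \cite{Pet} and of Lu, Wang, and Yu \cite{LWY}.
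For odd $r$, Akbari and Kano \cite{AK} proposed the following.

\begin{CON}\label{conj:ak}
If $r$ is odd and $0\le t\le r$, then every $r$-regular graph has a $\{t,r-t\}$-factor.
\end{CON}

They proved a large part of it, but Axenovich and Rollin \cite{AR} later showed that it fails when $t$ is odd and $r$ is large.

\begin{THM}[\cite{AK}]\label{thm:ak}
Let $r$ be odd and $1\le t<r/2$. If $t$ is even or $r\le 3t$, then every $r$-regular graph has a $\{t,r-t\}$-factor.
\end{THM}

\begin{THM}[\cite{AR}]\label{thm:ar}
If $r$ and $t$ are odd and $r\ge (t+1)(t+2)$, then some $r$-regular graph has no $\{t,r-t\}$-factor.
\end{THM}

These theorems leave open the range $3t<r<(t+1)(t+2)$ for odd $t$; see the summary by Bernshteyn et al.\ \cite[Theorem 1.3]{BKM}.
In particular, they do not tell us whether the first failure of Conjecture~\ref{conj:ak} occurs at a degree that is linear or quadratic in $t$.
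We show that it is quadratic, and we find the leading constant.

\begin{THM}\label{thm:main}
Let $r$ and $t$ be odd positive integers with $t<r/2$.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item If $r\le (t^2+3t)/2$, then every $r$-regular graph has a $\{t,r-t\}$-factor.
\item If $r\ge (t^2+7t+4)/2$, then some simple $r$-regular graph has no $\{t,r-t\}$-factor.
\end{enumerate}
\end{THM}

We do not obtain the exact threshold.
For each odd $t$ at most $t+1$ odd values of $r$ lie between our two bounds, whereas about $t^2/2$ lie between the bounds of Theorems~\ref{thm:ak} and~\ref{thm:ar}.
For $t=1$, the case emphasized in \cite{BKM}, our results give nothing new.

Our method has some resemblance to the proof by Ai et al.\ \cite{Ai} that connected graphs other than regular bipartite graphs have spanning weakly even trees.
They solve the two sides of a cutedge separately, using the freedom to interchange the two classes of a bipartition on one side.
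They then distinguish parts of the graph that can be attached with either parity from parts that cannot, and use an edge count to show that the latter do not block the construction.
Our argument has the two colors in place of the two classes, and cuts of up to about $t$ edges in place of cutedges.
One side of such a cut is contracted to a vertex, which is \emph{loose} if that side accepts both parities and \emph{rigid} otherwise.
The main point is that a side containing two rigid vertices accepts both parities, because the colors can be interchanged at one of them.
Induction on edge-connectivity was also used by Akbari and Kano \cite{AK}.

Part (a) of Theorem~\ref{thm:main} is a consequence of the next result, whose proof occupies Section~\ref{sec:tech}.
Part (b) is proved in Section~\ref{sec:examples}.

\begin{THM}\label{thm:tech}
Let $r,t,b,K$ be odd positive integers with $r\ge 3t$ and $b\le K\le \min\{2b-1,t+2\}$. Suppose that
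\begin{enumerate}[label=\rm(\roman*)]\setlength{\itemsep}{0pt}
\item $r\le t(b+2)$;
\item $r<(t-b+2)(K+2)+2b-K$; and
\item for each odd $m$ with $b+4\le m\le K$, the integer $c=\lceil t(m-1)/r\rceil$ satisfies
$$c\le 2b+1-K \qquad\text{and}\qquad r\le m(t+b+2-c-m)+2c .$$
\end{enumerate}
Then every $r$-regular graph has a $\{t,r-t\}$-factor.
\end{THM}

For small $t$ this gives a little more than Theorem~\ref{thm:main}(a).
Taking $t=b=3$ and $K=5$ shows that all $11$-regular and $13$-regular graphs have $\{3,r-3\}$-factors.
Since Theorem~\ref{thm:main}(b) applies for $r\ge17$, the only undecided degree for $t=3$ is $r=15$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Theorem~\ref{thm:ak} we may assume that $r>3t$, so $t\ge5$.
Let $b$ be whichever of $(t+1)/2$ and $(t+3)/2$ is odd. Then $b\ge3$ and (i) holds.
If $r\le t^2/4$, take $K=b$. Then (ii) holds because $(t-b+2)(b+2)>t^2/4$, and (iii) is vacuous.

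Now let $r>t^2/4$, and take $K=2b-3\in\{t-2,t\}$.
The right side of (ii) is $(t^2+3t)/2+3$ or $(t^2+3t)/2+4$, so (ii) holds.
Let $m$ and $c$ be as in (iii). Since $m\le t$ and $r>t^2/4$, we have $c\le 4=2b+1-K$.
If $c\in\{3,4\}$, then $r<tm/(c-1)$, while
$$t+b+2-c-m\ \ge\ t-b+5-c\ \ge\ (t+7)/2-c\ \ge\ t/(c-1),$$
and (iii) follows.
If $c\le2$, then, because $t+b-K\le b+2<m\le K$,
$$m(t+b+2-c-m)+2c\ \ge\ m(t+b-m)+4\ \ge\ K(t+b-K)+4 .$$
The last expression is $(t^2+3t)/2+4$ when $b=(t+3)/2$, and $(t^2+3t)/2-1$ when $b=(t+1)/2$.
In the second situation $t\equiv1\pmod 4$, so $(t^2+3t)/2$ is even and hence larger than $r$.
Thus (iii) holds in both situations, and Theorem~\ref{thm:tech} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:tech}}\label{sec:tech}

We first set up the factor theorem that we need.
A \emph{piece} is a graph that may also have \emph{half-edges}, each of which has one end and contributes $1$ to the degree $d(v)$ of that end.
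Colorings of a piece include its half-edges.
For disjoint vertex sets $A$ and $B$, let $e(A,B)$ be the number of edges between them, and let $e(A)$ be the number of edges, including loops, inside $A$.
Let $\partial(A)$ be the number of edges and half-edges with exactly one end in $A$.
For a function $f$ on vertices, $f(A)$ means $\sum_{v\in A}f(v)$.
We identify a component with its vertex set.

Let $H$ be a piece with vertex set $V$ whose half-edges are already colored, with $\rho(v)$ red and $\rb(v)$ blue half-edges at $v$.
Let $g\le f$ be integer-valued functions on $V$, and let $W\subseteq V$ be such that $g\equiv f\pmod 2$ on $W$ and $g<f$ outside $W$.
Given disjoint $S,T\subseteq V$, put $U=V\setminus(S\cup T)$.
A component $C$ of $H[U]$ is \emph{bad} if $C\subseteq W$ and $f(C)+\rho(C)+e(C,T)$ is odd.
With $\omega$ denoting the number of bad components, define
$$\delta(S,T)=f(S)-g(T)-\rho(S)+\rho(T)+2e(T)+e(T,U)-\omega .$$
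Reducing modulo $2$ shows that if $W=V$, then $\delta(S,T)\equiv f(V)+\rho(V)\pmod 2$.

\begin{THM}[\cite{Lov}]\label{thm:lovasz}
The following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item The coloring of the half-edges extends to a coloring of $H$ in which each vertex $v$ has red degree between $g(v)$ and $f(v)$, and congruent to $f(v)$ modulo $2$ if $v\in W$.
\item $\delta(S,T)\ge0$ for all disjoint $S,T\subseteq V$.
\end{enumerate}
\end{THM}

To obtain this form from Lov\'asz's $(g,f)$-factor theorem, delete the half-edges and subtract $\rho$ from $g$ and $f$. Then, at each $v\in W$, add $(f(v)-g(v))/2$ loops and raise $g(v)$ to $f(v)$.

The following lemma is our edge count. It is a version, with half-edges and a free parameter, of the usual calculation for regular factors of regular graphs \cite{BSW,Gal}.

\begin{LEM}\label{lem:count}
Let $0\le x\le1$. For each component $C$ of $H[U]$ put
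$$\varphi(C)=x\bigl(e(C,S)+\rb(C)\bigr)+(1-x)\bigl(e(C,T)+\rho(C)\bigr)-\epsilon(C),$$
where $\epsilon(C)$ is $1$ if $C$ is bad and $0$ otherwise.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item We have
$$\delta(S,T)\ge\sum_{v\in S}\bigl(f(v)-xd(v)\bigr)+\sum_{v\in T}\bigl(xd(v)-g(v)\bigr)+\sum_C\varphi(C)-(1-x)\rho(V)-x\rb(V).$$
\item Suppose that $f$ and $d$ are odd on $W$. If $\varphi(C)<0$, then $C\subseteq W$, $|C|$ is odd, and $\varphi(C)=x\partial(C)-1$.
\end{enumerate}
\end{LEM}

\begin{proof}
(a) Counting the edges between $S$ and $T$ from both ends gives
$$d(S)-2e(S)-e(S,U)-\rho(S)-\rb(S)=d(T)-2e(T)-e(T,U)-\rho(T)-\rb(T).$$
Using this to substitute for $d(S)-d(T)$, we find that the left side of (a) exceeds the right side by
$2x\bigl(e(S)+\rb(S)\bigr)+2(1-x)\bigl(e(T)+\rho(T)\bigr)\ge0$.

(b) If $\varphi(C)<0$, then $C$ is bad. Modulo $2$ we have $f(C)\equiv|C|\equiv d(C)\equiv\partial(C)$, so $e(C,S)+\rb(C)$ is odd, and in particular positive.
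Hence $\varphi(C)<0$ forces $e(C,T)+\rho(C)=0$.
It follows that $\partial(C)=e(C,S)+\rb(C)$, which gives both remaining assertions.
\end{proof}

We are ready for the main argument. It proves a stronger statement, about graphs that contain the two kinds of contracted vertex described in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Let $\theta=t/r\le1/3$.
A \emph{marked graph} is a graph in which each vertex $v$ is designated as plain, rigid, or loose, subject to the following rules. Only plain vertices may have loops.
\begin{itemize}\setlength{\itemsep}{0pt}
\item A \emph{plain} vertex has degree $r$. A coloring \emph{satisfies} it if its red degree is $t$ or $r-t$.
\item A \emph{rigid} vertex has odd degree, with $b+4\le d(v)\le K$. A coloring satisfies it if one of the two colors appears at $v$ an odd number of times, and at most $b$ times.
\item A \emph{loose} vertex comes with integers $0\le g(v)<f(v)$ such that $g(v)\le\theta d(v)\le f(v)$. A coloring satisfies it if its red degree lies between $g(v)$ and $f(v)$.
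\end{itemize}
We show that every marked graph has a coloring that satisfies all its vertices. The theorem is the case where all vertices are plain.
Give plain, rigid, and loose vertices weights $2$, $1$, and $0$, respectively, and suppose that $G$ is a counterexample of minimum total weight.

The \emph{standard bounds} are $g(v)=f(v)=t$ for a plain vertex, and $g(v)=1$, $f(v)=b$ for a rigid vertex.
Whenever we use Theorem~\ref{thm:lovasz}, $W$ is the set of plain and rigid vertices of the piece in question.
With the standard bounds, a coloring provided by that theorem satisfies every vertex, and Lemma~\ref{lem:count}(b) applies.

Call $Z\subseteq V(G)$ \emph{relevant} if it has no loose vertex, and either $|Z|$ is odd or $Z$ contains a rigid vertex.
Note that $\partial(Z)\equiv|Z|\pmod2$ whenever $Z$ has no loose vertex.
Adapting a notion from connectivity augmentation \cite{NGM}, we call a relevant set $Z$ \emph{extreme} if $\partial(Z')>\partial(Z)$ for every relevant proper subset $Z'$ of $Z$.
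Every relevant set $Z$ contains an extreme set $Z'$ with $\partial(Z')\le\partial(Z)$: among the relevant subsets that minimize $\partial$, take a smallest one.
An extreme set is \emph{trivial} if it consists of one rigid vertex.

\begin{CLA}\label{claim:exists}
There is a nontrivial extreme set $Y$ with $\partial(Y)\le K$.
\end{CLA}

\begin{proof}
Suppose not, and let $Z$ be a relevant set of odd size.
Either $\partial(Z)\ge K+2$, or $Z$ contains a rigid vertex of degree at most $\partial(Z)$.
In both cases $\partial(Z)\ge b+2$, so $\theta\partial(Z)\ge1$ by (i).

Apply Lemma~\ref{lem:count} to $G$, with the standard bounds and $x=\theta$.
Every vertex has $g(v)\le\theta d(v)\le f(v)$; for a rigid vertex this follows from (i) and $\theta K\le b$.
By Lemma~\ref{lem:count}(b) and the previous paragraph, every $\varphi(C)$ is nonnegative.
There are no half-edges, so $\delta(S,T)\ge0$ for all $S$ and $T$.
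Theorem~\ref{thm:lovasz} now gives a coloring that satisfies all vertices of $G$, a contradiction.
\end{proof}

Choose $Y$ as in Claim~\ref{claim:exists} and minimal under inclusion, and let $h=\partial(Y)$.
Let $H$ be the piece obtained from $G[Y]$ by keeping each edge that leaves $Y$ as a half-edge.
For subsets of $Y$, the function $\partial$ is the same in $H$ as in $G$.

\begin{CLA}\label{claim:subsets}
The piece $H$ is connected, and every nonempty proper subset $Z$ of $Y$ has the following properties.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item If $Z$ is relevant, then $\partial(Z)>h$.
\item If $|Z|$ is odd, then either $\partial(Z)\ge K+2$, or $Z$ contains a rigid vertex of degree at most $\partial(Z)$.
\item $\partial(Z)\ge2$.
\end{enumerate}
\end{CLA}

\begin{proof}
Part (a) holds because $Y$ is extreme.
If $|Z|$ is odd and $\partial(Z)\le K$, then $Z$ contains an extreme set $Z'$ with $\partial(Z')\le\partial(Z)$. By the choice of $Y$ the set $Z'$ is trivial, which proves (b).
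If $H$ were disconnected, one of its components would be relevant and would violate (a).
So $H$ is connected and $\partial(Z)\ge1$.
Finally, $\partial(Z)=1$ would make $|Z|$ odd, contrary to (b).
\end{proof}

We say that $Y$ is of the \emph{first kind} if $|Y|$ is odd and $Y$ has at most one rigid vertex.
In this case we put $m=K+2$, and we call a coloring of the half-edges of $H$ \emph{acceptable} if the number of red half-edges is odd and at most $b$.

Otherwise $Y$ is of the \emph{second kind}. Being relevant, it then contains a rigid vertex.
In this case let $u$ be a rigid vertex of $Y$ of smallest degree, and put $m=d(u)$ and $c=\lceil\theta(m-1)\rceil$.
We call a coloring of the half-edges \emph{acceptable} if at most $c$ of them are red.
Condition (iii) applies to $m$ and $c$, and $h\le m-1$ by Claim~\ref{claim:subsets}(a).

\begin{CLA}\label{claim:extend}
Every acceptable coloring of the half-edges extends to a coloring of $H$ that satisfies all vertices of $Y$.
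\end{CLA}

\begin{proof}
Let $j$ be the number of red half-edges.
If $j\equiv|Y|\pmod2$, which is always so when $Y$ is of the first kind, we use the standard bounds.
If not, we \emph{switch} $u$: we set $g(u)=m-b$ and $f(u)=m-1$, and keep the standard bounds elsewhere.
An even red degree in this range leaves an odd number of blue edges at $u$, and at most $b$ of them, so it satisfies $u$.

Either way $f(Y)+j$ is even, so every $\delta(S,T)$ is even.
By Theorem~\ref{thm:lovasz} it is enough to show that $\delta=\delta(S,T)>-2$ for all disjoint $S,T\subseteq Y$.
This is clear if $S=T=\emptyset$, since $H$ is connected.
So assume that $S\cup T\ne\emptyset$. Then every component of $H[U]$ is a proper subset of $Y$.
Let $a$ be the number of plain vertices in $S$ minus the number of plain vertices in $T$.

\begin{CASE} Suppose that $a\ge1$, or that $a=0$ and $S$ contains a rigid vertex.

Let $\delta_0$ be the value of $\delta(S,T)$ for the standard bounds.
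Switching $u$ raises $f(u)$, raises $g(u)$ by $m-b-1\ge1$, and creates at most one new bad component.
Since $u$ lies in just one of $S$, $T$, and $U$, we have $\delta\ge\delta_0-(m-b-1)$ if $u$ is switched. Otherwise $\delta=\delta_0$.

We estimate $\delta_0$ by Lemma~\ref{lem:count}(a) with $x=1/m$.
The plain vertices of $S\cup T$ contribute $a(t-r/m)$, where $t-r/m\ge0$ by (i).
Each rigid vertex of $S$ contributes at least $b-K/m>0$.
By the hypothesis of this case, these contributions sum to at least
$$\lambda=\min\{t-r/m,\ b-K/m\}.$$
The half-edges contribute $-j-(h-2j)/m$, which decreases as $j$ or $h$ increases.
The remaining terms come from rigid vertices $v\in T$, which contribute $d(v)/m-1$, and from components of $H[U]$.
By Lemma~\ref{lem:count}(b), a component $C$ with a negative contribution has odd size and contributes $\partial(C)/m-1$.

Assume first that $Y$ is of the first kind.
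By Claim~\ref{claim:subsets}(b), at most one of the remaining terms is negative, namely the one that involves the rigid vertex of $Y$, if there is such a vertex.
That term is $\partial(Z)/m-1$ for a proper subset $Z$ of odd size.
Since $h$ is odd, Claim~\ref{claim:subsets}(a) gives $\partial(Z)\ge h+2$, so the term is at least $-(K-h)/m$.
Using $j\le b$ we obtain
$$m(\delta+2)\ge m\lambda-(b-2)m+2b-K .$$
If $m\lambda=tm-r$, the right side is positive by (ii).
If $m\lambda=bm-K$, it equals $2b+4$.
Hence $\delta>-2$.

Assume next that $Y$ is of the second kind.
By Claim~\ref{claim:subsets}(b) and the choice of $u$, none of the remaining terms is negative.
Using $j\le c$ and $h\le m-1$, and allowing for the switch, we obtain
$$m(\delta+2)\ge m\lambda+m(b+2-c-m)+2c+1 .$$
If $m\lambda=tm-r$, the right side is positive by the second inequality in (iii).
If $m\lambda=bm-K$, then by the first inequality in (iii) it is at least $m(K+1-m)-K+2c+1$.
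This is positive, because $m(K+1-m)-K=(K-m)(m-1)\ge0$.
Again $\delta>-2$.
\end{CASE}

\begin{CASE} Suppose that $a\le-1$, or that $a=0$ and $S$ contains no rigid vertex.

This time we apply Lemma~\ref{lem:count}(a) with $x=1/2$, to the bounds actually in use.
As $K<2b$, every rigid vertex $v$, switched or not, has $g(v)\le d(v)/2\le f(v)$.
Therefore
$$\delta\ \ge\ |a|\Bigl(\frac r2-t\Bigr)+\sum_{\substack{v\in T\\ v\text{ rigid}}}\Bigl(\frac{d(v)}2-g(v)\Bigr)+\sum_C\Bigl(\frac{\partial(C)}2-1\Bigr)-\frac h2 .$$
Every term of both sums is nonnegative, using Claim~\ref{claim:subsets}(c) for the second sum.
If $a\le-1$, then $\delta\ge(t-K)/2\ge-1$, because $r\ge3t$ and $h\le K\le t+2$.

So let $a=0$.
If some component $C$ is relevant, or if $T$ contains a rigid vertex $v$ that is not switched, then $\partial(C)>h$ or $d(v)>h$ by Claim~\ref{claim:subsets}(a), and hence $\delta>-1$.
Suppose that neither happens.
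Then every component has even size and contains no rigid vertex, and $S\cup T$ has an even number of plain vertices.
Moreover, the only possible rigid vertex in $Y$ is a switched vertex $u\in T$.
If $Y$ has no rigid vertex, then $|Y|$ is even, so $Y$ is not relevant.
If it has one, then $|Y|$ is odd and $Y$ is of the first kind, so no vertex is switched.
Both conclusions are contradictions.
\end{CASE}

Thus $\delta>-2$ in both cases, and the claim follows.
\end{proof}

Let $G'$ be obtained from $G$ by deleting the edges of $G[Y]$ and identifying the vertices of $Y$ to a single vertex $y$, of degree $h$.
We mark $y$ so that every coloring of its edges that satisfies $y$ extends to a coloring of $H$ satisfying all of $Y$.

If $Y$ is of the second kind, make $y$ loose with $g(y)=0$ and $f(y)=c$.
This is permitted since $c\ge1$ and $\theta h\le\theta(m-1)\le c$, and Claim~\ref{claim:extend} provides the extensions.

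Suppose that $Y$ is of the first kind, so that $h$ is odd.
Interchanging the colors throughout $H$ preserves the satisfaction of plain and rigid vertices.
So, by Claim~\ref{claim:extend}, a coloring of the half-edges extends whenever either color is used an odd number of times, and at most $b$ times.
If $h\le b$, this holds for every coloring, and we make $y$ loose with $g(y)=0$ and $f(y)=h$.
If $h=b+2$, it holds for every coloring that uses both colors, and we make $y$ loose with $g(y)=1$ and $f(y)=h-1$; note that $1\le\theta h\le h-1$ by (i).
If $h\ge b+4$, we make $y$ rigid.

Since $Y$ is nontrivial, its total weight is at least $2$, while $y$ has weight at most $1$.
Hence $G'$ has a coloring that satisfies all its vertices.
Extending this coloring over $H$ gives one that satisfies all vertices of $G$, contrary to the choice of $G$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(b)}\label{sec:examples}

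The examples are built from pieces that behave like rigid vertices, with smaller and smaller values of $b$.
Fix odd $r$ and $t$ with $r\ge(t^2+7t+4)/2$, and note that $r\ge3t+4$.
A coloring of an $r$-regular piece is \emph{valid} if every vertex has red degree $t$ or $r-t$.
For odd $b$ and $h$, a \emph{$(b,h)$-piece} is an $r$-regular piece with $h$ half-edges such that, in every valid coloring, one of the colors is used on an odd number of half-edges, and on at most $b$ of them.
For example, if $h\le r$, then one vertex with $h$ half-edges and $(r-h)/2$ loops is a $(t,h)$-piece.
To \emph{attach} a piece to a vertex $v$ is to turn all its half-edges into edges ending at $v$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We first construct the pieces.

\begin{unCLA}
For every odd $b$ with $1\le b\le t$ there is a $(b,2b+1)$-piece.
\end{unCLA}

\begin{proof}[Proof of Claim]
We use downward induction on $b$. The example above deals with $b=t$.
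Let $b\le t-2$, and let $P$ be a $(b+2,2b+5)$-piece.
Take a new vertex $v$ with $2b+1$ half-edges, and attach $t-b$ copies of $P$ to it.
The integers $2(t+1-b)$ and $2b+5$ have sum $2t+7$, so the degree of $v$ is now
$$(t-b)(2b+5)+2b+1=(t+1-b)(2b+5)-4\le\frac{(t+3)(t+4)}2-4\le r .$$
This degree is odd, so we can raise it to $r$ by adding loops.

Consider a valid coloring of the resulting piece. By symmetry we may assume that $v$ has red degree $t$.
Each copy of $P$ sends to $v$ either an odd number of red edges, or at least $(2b+5)-(b+2)=b+3$ red edges.
In particular, each sends at least one.
If some copy sent at least $b+3$, then $v$ would have red degree at least $(b+3)+(t-b-1)>t$.
Hence each of the $t-b$ copies sends an odd number.
Since $t-b$ is even, the number of red half-edges at $v$ is odd, and it is at most $t-(t-b)=b$.
\end{proof}

In a valid coloring of a $(1,3)$-piece, both colors occur on the half-edges.
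Attach $t+1$ copies of a $(1,3)$-piece and one $(t,1)$-piece to a new vertex $v$, and add $(r-3t-4)/2$ loops at $v$.
This gives an $r$-regular graph $G$.
In a valid coloring of $G$ each color would appear at $v$ at least $t+1$ times, which is impossible.
So $G$ has no $\{t,r-t\}$-factor.

It remains to remove loops and multiple edges.
For each edge $uv$ of $G$, where possibly $u=v$, take a new copy of $K_{r,r}$, delete one of its edges $xy$, and replace $uv$ by $ux$ and $yv$.
The resulting graph $G^*$ is simple and $r$-regular.
In a valid coloring of $G^*$, every red degree is congruent to $t$ modulo $r-2t$.
Sum the red degrees over each side of the copy of $K_{r,r}$ and compare the two sums.
Since $r-2t>1$, we find that $ux$ and $yv$ have the same color.
Giving this color to $uv$, for every edge $uv$, would produce a valid coloring of $G$.
Therefore $G^*$ has no $\{t,r-t\}$-factor.
\end{proof}

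\end{document}
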